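\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conv}{Conv}

\begin{document}

\title{Regular Polygonal Partitions by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the plane, Tverberg's theorem needs $3r-2$ points to produce $r$ disjoint subsets whose convex hulls share a point. Leiner and Simon showed that $3r-4$ generic points, and no fewer, suffice if the hulls are instead to contain the vertices of a regular $r$-gon, one vertex each. We give a short, self-contained proof: leave out one point, come as close to a regular polygon as possible, and put the point back. The proof needs no Fourier analysis, no group action, and no theorem of Borsuk--Ulam or Carath\'eodory type. It also gives their theorem on products of polygons, and it shows that $3r-4$ is the exact number for every convex $r$-gon.
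\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

By Tverberg's theorem \cite{Tv}, $T(r,d)=(r-1)(d+1)+1$ points in $\mathbb{R}^d$ always admit a partition into $r$ parts whose convex hulls share a point; the survey \cite{BS} describes the history of this result and its many variants. A generic smaller set has no such partition. Here and below, a property holds for \textit{generic} sets of $N$ points if it holds outside the zero set of a non-zero polynomial on $(\mathbb{R}^d)^N$, and hence on a dense open set of full measure.

For sets below the Tverberg number, Leiner and Simon \cite{LS} proposed replacing the shared point by $r$ points in a given shape. Let $P$ be a $d$-polytope with $r$ vertices. A partition $A_1,\ldots,A_r$ of a finite set in $\mathbb{R}^d$ is a \textit{$P$--partition} if some similar copy of $P$ has vertices $x_1\in\Conv(A_1),\ldots,x_r\in\Conv(A_r)$.

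\begin{question}[\cite{LS}]\label{quest1}
How large is $N_P$, the least $N$ for which almost every set of $N$ points in $\mathbb{R}^d$ has a $P$--partition?
\end{question}

Their main theorem answers this for the regular $r$-gon $P_r$. Our purpose is to give it a simpler proof.

\begin{theorem}[Leiner--Simon]\label{thm1.1}
Let $r\geq 3$. A generic set of $3r-4$ points in the plane has a $P_r$--partition, and a generic set of fewer points has none. Thus $N_{P_r}=3r-4$.
\end{theorem}

The same proof gives their extension to \textit{multiprisms}, which are orthogonal products of regular polygons and segments $P_2$. As in \cite{LS}, the sizes of the factors are not prescribed. The statement below contains \cite[Theorem 1.2]{LS}, in which the $U_i$ are coordinate subspaces and at most one of them is a line.

\begin{theorem}\label{thm1.2}
Let $d\geq 2$ and let $\mathbb{R}^d=U_1\oplus\cdots\oplus U_k$ be an orthogonal decomposition into planes and lines. Take $r_i\geq 3$ when $U_i$ is a plane and $r_i=2$ when it is a line, and put $r=r_1\cdots r_k$. A generic set of $T(r,d)-d$ points in $\mathbb{R}^d$ has a $(P_{r_1}\times\cdots\times P_{r_k})$--partition in which each $P_{r_i}$ is parallel to $U_i$, and a generic set of fewer points has none.
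\end{theorem}

The proof in \cite{LS} describes regular polygons by the vanishing of Fourier coefficients. It assembles these coefficients into an equivariant map on a deleted join, and finds a zero by Sarkaria's linear Borsuk--Ulam theorem \cite{Sa}, which in turn rests on B\'ar\'any's colorful Carath\'eodory theorem \cite{Ba}. Simon and Timofeyev \cite{ST} carried this scheme over to orbit polytopes of arbitrary finite groups. We instead minimize a distance directly on the given convex hulls, and use only one fact about regular polygons: together with the constant tuples, they form a four-dimensional vector space.

The method has well-known sources. Minimizing a sum of squared distances over partitions, and decreasing it by inserting an unused point, is the idea of Roudneff's proof of Tverberg's theorem \cite{Ro} (see \cite[Section 1.2]{BS}). Step 2 below is his computation. That proof descends from B\'ar\'any's nearest-point argument \cite{Ba}, and our Step 3 adapts B\'ar\'any's observation that a nearest point other than the origin can be represented without one of the colors. It takes the place of the general position argument by which the proof in \cite{BS} finds an unused point. The vector space itself appears in \cite{LS} and \cite[Section 2.2]{ST} as a subrepresentation. What we add is that the minimization works for every subspace containing the constant tuples, so that symmetry plays no role.

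Section 2 restates Question \ref{quest1} for $P_r$ in linear terms. Section 3 proves existence (Theorem \ref{thm3.1}) and gives a standard parameter count (Lemma \ref{lem3.2}), which yields both non-degeneracy and tightness. Section 4 deduces Theorems \ref{thm1.1} and \ref{thm1.2} and extends the former to all convex polygons. The results of \cite{LS} on continuous maps are not treated here.

\section{A Linear Algebraic Approach}

For a finite set $S\subset\mathbb{R}^d$, let
\begin{equation}\label{eq:2.1}
K(S)=\bigcup\, \Conv(A_1)\times\cdots\times\Conv(A_r)\ \subset\ (\mathbb{R}^d)^r,
\end{equation}
where the union is over all ordered partitions of $S$ into $r$ non-empty parts. This set is compact, and it is non-empty when $|S|\geq r$. The set $S$ has a Tverberg partition exactly when $K(S)$ meets the diagonal $D=\{(c,\ldots,c)\mid c\in\mathbb{R}^d\}$.

For polygons, identify $\mathbb{R}^2$ with $\mathbb{C}$, let $\zeta_r=e^{2\pi i/r}$, and put
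\begin{equation}\label{eq:2.2}
L_r=\{(c+w\zeta_r,\ c+w\zeta_r^2,\ \ldots,\ c+w\zeta_r^r)\mid c,w\in\mathbb{C}\}.
\end{equation}
This is a subspace of dimension $4$; all dimensions and inner products are real. Its elements with $w=0$ form $D$, and the others are precisely the regular $r$-gons with their vertices listed counterclockwise. Since the parts of a partition may be renumbered,
\begin{equation}\label{eq:2.3}
S\text{ has a $P_r$--partition}\iff K(S)\text{ meets }L_r\setminus D.
\end{equation}

\section{Meeting a Subspace}

For a linear subspace $L$ of $(\mathbb{R}^d)^r$, define
\begin{equation}\label{eq:3.1}
N(L)=(d+1)r-\dim L.
\end{equation}
In the plane, $N(L_r)=3r-4$ and $N(D)=3r-2$.

\begin{theorem}\label{thm3.1}
Let $L$ be a proper linear subspace of $(\mathbb{R}^d)^r$ containing $D$. Then $K(S)$ meets $L$ for every set $S$ of $N(L)$ points in $\mathbb{R}^d$.
\end{theorem}

\begin{proof}
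Let $\pi$ be the orthogonal projection onto $L^\perp$, so that $\|\pi(x)\|$ is the distance from $x$ to $L$. By \eqref{eq:3.1}, $|S|-r=\dim L^\perp\geq 1$.

\smallskip
\noindent\textit{Step 1: Leave out a point.} Among all pairs $a\in S$ and $x\in K(S\setminus\{a\})$, choose one for which $\delta=\|\pi(x)\|$ is least. Let $A_1,\ldots,A_r$ be a partition of $S\setminus\{a\}$ with $x_j\in\Conv(A_j)$ for all $j$. If $\delta=0$, we add $a$ to any part and are done. Assume that $\delta>0$.

\smallskip
\noindent\textit{Step 2: Put it back.} Let $v_j\in(\mathbb{R}^d)^r$ have $j$-th entry $a-x_j$ and all other entries zero. Then $x+v_1+\cdots+v_r=(a,\ldots,a)\in L$, so
\[
\pi(v_1)+\cdots+\pi(v_r)=-\pi(x).
\]
Hence $\langle\pi(x),\pi(v_j)\rangle<0$ for some $j$, and for this $j$ we have $\|\pi(x+\varepsilon v_j)\|<\delta$ when $\varepsilon>0$ is small. Add $a$ to the part $A_j$. Now $A_1,\ldots,A_r$ is a partition of $S$, and the product of its convex hulls contains $x+\varepsilon v_j$.

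\smallskip
\noindent\textit{Step 3: This partition works.} Let $E$ be the affine space of real weights $t=(t_b)_{b\in S}$ that sum to $1$ on each part, and let $Q\subset E$ be the polytope of non-negative weights. Consider the affine map
\[
F:E\to L^\perp,\qquad F(t)=\pi\Big(\sum_{b\in A_1}t_b\,b,\ \ldots,\ \sum_{b\in A_r}t_b\,b\Big).
\]
We need a zero of $F$ in $Q$. Let $t^*$ minimize $\|F\|$ on $Q$. By Step 2, $\|F(t^*)\|<\delta$. At any point of the boundary of $Q$ in $E$ some weight vanishes, so a point of $S$ is left out, and $\|F\|\geq\delta$ there by Step 1. Thus $t^*$ is interior to $Q$. Moreover $F$ is injective, for otherwise it would be constant on a line through $t^*$, and this line meets the boundary of $Q$. Since $\dim E=|S|-r=\dim L^\perp$, the map $F$ is an affine isomorphism. Therefore $F(Q)$ is a neighborhood of $F(t^*)$ in $L^\perp$, and it contains $(1-\eta)F(t^*)$ for small $\eta>0$. Minimality now forces $F(t^*)=0$.
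\end{proof}

\subsection{Genericity} With fewer than $N(L)$ points, the sets $S$ for which $K(S)$ meets $L$ depend on too few parameters to be generic.

\begin{lemma}\label{lem3.2}
Let $L$ be a linear subspace of $(\mathbb{R}^d)^r$ and let $N<N(L)$. Then $K(S)$ misses $L$ for a generic set $S$ of $N$ points in $\mathbb{R}^d$.
\end{lemma}

\begin{proof}
Let $S=\{a_1,\ldots,a_N\}$ and suppose that $x\in K(S)\cap L$. Write each $x_j$ as a convex combination $\sum_{i\in I_j}t_ia_i$, where $I_1,\ldots,I_r$ partition $\{1,\ldots,N\}$. Choose $i_j\in I_j$ with $t_{i_j}>0$. Then
\[
a_{i_j}=\frac{x_j-\sum_{i\in I_j\setminus\{i_j\}}t_ia_i}{1-\sum_{i\in I_j\setminus\{i_j\}}t_i}\qquad(1\leq j\leq r).
\]
Once the $I_j$ and $i_j$ are fixed, the $dN$ coordinates of $(a_1,\ldots,a_N)$ are therefore rational functions of $x\in L$, the $N-r$ unchosen points, and the weights of those points. The number of real variables is
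\[
\dim L+(d+1)(N-r)=dN+N-N(L)<dN.
\]
Any $dN$ rational functions of fewer than $dN$ variables satisfy a non-zero polynomial relation. The product of these polynomials, over the finitely many choices of the $I_j$ and $i_j$, vanishes at $(a_1,\ldots,a_N)$ whenever $K(S)$ meets $L$.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Let $S$ be a generic set of $N$ points in the plane. If $N=3r-4$, then $K(S)$ meets $L_r$ by Theorem \ref{thm3.1}, and it misses $D$ by Lemma \ref{lem3.2} because $N(D)=3r-2$. If $N<3r-4$, then $K(S)$ misses $L_r$ by Lemma \ref{lem3.2}. Both claims now follow from \eqref{eq:2.3}.
\end{proof}

For multiprisms, only the subspace changes.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Identify each $U_i$ isometrically with $\mathbb{C}$ or $\mathbb{R}$, noting that $\zeta_2=-1$ is real. Index the $r$ parts by the integer tuples $g=(g_1,\ldots,g_k)$ with $0\leq g_i<r_i$. Let $L$ consist of all $(x_g)$ of the form
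\[
x_g=c+(w_1\zeta_{r_1}^{g_1},\ldots,w_k\zeta_{r_k}^{g_k}),\qquad c\in\mathbb{R}^d,\ w_i\in U_i.
\]
Here $c$ is the average of the $x_g$ and $(w_1,\ldots,w_k)=x_0-c$. So $\dim L=2d$ and $N(L)=T(r,d)-d$. The subspace $L$ contains $D$, and it is proper because $r\geq3$. Up to renumbering, the vertex tuples of the required multiprisms are the elements of $L$ outside the $k$ proper subspaces $M_i\subset L$ defined by $w_i=0$.

For a generic set $S$ of $N(L)$ points, $K(S)$ meets $L$ by Theorem \ref{thm3.1}, and it misses every $M_i$ by Lemma \ref{lem3.2} because $N(M_i)>N(L)$. For a generic smaller set, $K(S)$ misses $L$ by the same lemma.
\end{proof}

Finally, the roots of unity served only to describe the shape of the polygon. We can therefore answer Question \ref{quest1} completely in the plane.

\begin{theorem}\label{thm4.1}
Every convex polygon $P$ with $r\geq3$ vertices has $N_P=3r-4$.
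\end{theorem}

\begin{proof}
Let $z_1,\ldots,z_r\in\mathbb{C}$ be the vertices of $P$. Define $L$ and $L'$ by replacing $\zeta_r^j$ in \eqref{eq:2.2} with $z_j$ and with $\overline{z_j}$, respectively. Both are four-dimensional and contain $D$, and $S$ has a $P$--partition exactly when $K(S)$ meets $(L\cup L')\setminus D$. As in the proof of Theorem \ref{thm1.1}, for generic $S$ the set $K(S)$ meets $L\setminus D$ if $|S|=3r-4$, and it misses both $L$ and $L'$ if $|S|<3r-4$.
\end{proof}

\end{document}
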